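\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Hc}{D^2_{\C}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of the Interior $C^2$ Estimate and the Liouville\\
Theorem for the Complex Monge--Amp\`ere Equation\\
under a Quadratic Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu and Sheng proved that a locally bounded entire plurisubharmonic solution of
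$\det(u_{i\bar j})=1$ with $u\ge\delta|\re z|^2$ is a quadratic polynomial.
They also proved an interior $C^2$ estimate under the same lower bound on a
large ball. We give a shorter proof of both theorems in their full generality.
Quadratic upper growth follows from a Dirichlet problem on one sublevel set,
integration by parts and Wirtinger's inequality; no capacity estimate is
needed. The Laplacian bound follows from the comparison principle, applied
directly to the weak solution.
\end{abstract}

\section{Introduction}

A Liouville theorem with a one-sided hypothesis usually rests on two
estimates. The first turns the lower bound into an upper bound, and the second
turns growth into control of derivatives. Poisson's equation shows the
pattern. If $u\ge0$ and $\Delta u=1$ on $\R^d$, the mean value formula gives
$u\le C(1+|x|^2)$, and the interior estimate
\[
 \sup_{B_R}|D^3u|\le CR^{-3}\Bigl(\sup_{B_{2R}}|u|+R^2\Bigr)
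\]
then shows that $u$ is quadratic. For the complex Monge--Amp\`ere equation,
both steps have to be taken before uniform ellipticity is known. This paper
gives a short argument for each.

\subsection{Real Monge--Amp\`ere and Hessian equations}

By the theorem of J\"orgens, Calabi and Pogorelov, entire convex solutions of
$\det D^2u=1$ are quadratic; see \cite{TW}. There convexity controls the shape
of the sublevel sets. For the $k$-Hessian equation, Bao, Chen, Guan and Ji
\cite{BCGJ} proved rigidity of convex solutions with quadratic lower growth.
A recent preprint of Hu and Jiao \cite{HJ} also treats that equation under a
one-sided growth condition.

\subsection{Complex equations and earlier proofs}

The equation $\det(u_{i\bar j})=1$ is unchanged when a pluriharmonic function
is added to $u$, so some hypothesis at infinity is necessary. Riebesehl and
Schulz \cite{RS} showed that a bounded complex Hessian is constant. Y.~Wang
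\cite{WangL} proved rigidity when $u=|z|^2+o(|z|^2)$, and Li and Sheng
\cite{LS} proved it for complete metrics with two-sided quadratic growth. Chu
and Liu \cite{CL} removed completeness for smooth solutions, answering a
question of Sz\'ekelyhidi.

Hu and Sheng \cite{HS} proved rigidity for weak solutions under a lower bound
alone. We know of no other proof of that result. They obtain the upper bound
from a condenser capacity inequality, proved by varying the domain in Guan's
theorem on pseudoconvex rings \cite{Guan}. They then estimate the difference
between a smooth solution and its Green average by a weighted maximum
principle for the linearized operator. Three approximations by Dirichlet
problems carry these two estimates to weak solutions, and the regularity
theorems of \cite{BD,WangR} finish the proof. Green averages have since been
used by Hu and Tu \cite{HT} for periodic measures, and by Deng, Hu, Huang,
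Liu, Sheng and Zhang \cite{DHHLSZ} for the regularity of $C^{1,\alpha}$
solutions.

\subsection{The weak equation and the main results}

Let $n\ge2$ and $\rho=1+|z|^2$. We write $B_R(x)$ for Euclidean balls,
$B_R=B_R(0)$, and psh for plurisubharmonic. The symbols $D^2$ and $\Delta$
denote the real Hessian and Laplacian, and $\Hc u=(u_{i\bar j})$. Normalize
$d^c$ so that
\[
 \MA(u):=(dd^cu)^n=\det\Hc u\,dV
\]
for smooth $u$. For locally bounded psh $u$, $\MA(u)$ is the Bedford--Taylor
measure. We identify a density $f$ with $f\,dV$. The standing hypothesis is
\begin{equation}\label{eq:hyp}
 \begin{gathered}
 u\text{ is locally bounded and psh on }B_L,\qquad \MA(u)=f,\\
 u(z)\ge\delta\sum_{i=1}^n(\re z_i)^2,\qquad u(0)\le H,\\
 f\in C(B_L),\qquad 0\le f\le c_1,\qquad
 \Delta(f^{1/n})\ge-K\ \text{ in distributions},
 \end{gathered}
\end{equation}
where $\delta,c_1>0$ and $H,K\ge0$. A \emph{Dini modulus} is a continuous
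nondecreasing function $\omega\ge0$ on $[0,1]$ with
$\int_0^1\omega(s)\,ds/s<\infty$.

\begin{theorem}[Interior $C^2$ estimate]\label{thm:c2}
Fix $n,\delta,H,K$, constants $0<c_0\le c_1$, and a Dini modulus $\omega$.
There are $L_0$ and $C$, depending only on these data, for which the following
holds. If \eqref{eq:hyp} holds with $L\ge L_0$, if $f\ge c_0$, and if
$|f(x)-f(y)|\le\omega(|x-y|)$ for $|x-y|\le1$, then $u\in C^2(B_1)$ and
$\|u\|_{C^2(B_1)}\le C$. If $f$ is smooth on $B_1$, so is $u$.
\end{theorem}

Let $\kappa$ be the positive multiple of $(|\zeta|^{2-2n}-1)_+$ with integral
one. The \emph{Green average} of $u$ is
\[
 \G_tu(z)=\int_{B_1}u(z+t\zeta)\,\kappa(\zeta)\,dV(\zeta).
\]

\begin{theorem}[Averaging estimate]\label{thm:avg}
There are $L_0,C,\varepsilon>0$, depending only on $n,\delta,H,c_1,K$, such
that \eqref{eq:hyp} with $L\ge L_0$ implies
\begin{equation}\label{eq:avg}
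 0\le u\le C\rho,\qquad
 0\le\G_tu-u\le Ct^2+C(Kt^2+L^{-\varepsilon})\rho
\end{equation}
for $|z|<\sqrt L$ and $0<t\le1$.
\end{theorem}

\begin{theorem}[Rigidity]\label{thm:main}
Let $u$ be locally bounded and psh on $\C^n$, with $\MA(u)=1$ and
$u(z)\ge\delta\sum_i(\re z_i)^2$ for some $\delta>0$. Then $u$ is a real
quadratic polynomial.
\end{theorem}

Theorems \ref{thm:c2} and \ref{thm:main} are the main results of \cite{HS}.
Theorem \ref{thm:avg} is their intermediate estimate, without its explicit
constants. What we contribute is the proofs in Sections \ref{sec:height} and
\ref{sec:avg}.

For the upper bound we keep one idea from \cite[Appendix~A]{HS}, where the
height argument is credited to an earlier note. A point at which $u$ is large
forces oscillation on every circle around it, and a mixed energy detects this
oscillation. In \cite{HS} the oscillation is measured at a single scale, which
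is why a sharp capacity bound is required. We add up all scales and gain a
logarithmic factor. A simple mass bound for the solution of one Dirichlet
problem is then enough. The integration by parts that uses this mass bound is
B\l ocki's \cite{Bl}.

For the averaging estimate we take the operator $\G_t$ and the weight $u-\rho$
from \cite{HS}, and replace the linearized calculation by a single barrier.
The resulting contraction is close in spirit to \cite[Section~4]{DHHLSZ},
where Green averages touch a $C^{1,\alpha}$ solution from below. Here the
growth bounds take the place of that regularity. The underlying fact, that a
bounded determinant turns a lower Hessian bound into an upper one, is also
central in \cite{CL,HS}.

In the proof of Theorem \ref{thm:main}, the solution is never approximated
except by convolution, and the only nonlinear interior regularity theorem used
is that of Evans and Krylov. The passage from Theorem \ref{thm:avg} to Theorem
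\ref{thm:c2} follows the plan of \cite[Sections~5--6]{HS} in a shorter form.

\subsection{Organization of the paper}

Section \ref{sec:tools} lists the standard results we use and the properties
of $\G_t$. Section \ref{sec:height} proves the upper bound, and Section
\ref{sec:avg} completes Theorem \ref{thm:avg}. Section \ref{sec:c2} proves
Theorem \ref{thm:c2}. Section \ref{sec:liouville} proves Theorem
\ref{thm:main} and can be read directly after Section \ref{sec:avg}.

\section{From Green averages to a uniformly elliptic equation}
\label{sec:tools}

\subsection{Standard facts}

All psh functions below are locally bounded.

\begin{enumerate}
\item[(P1)] \emph{Comparison} \cite{BT82}. Let $u,v$ be bounded and psh on a
bounded open set $\Omega$, with $\limsup_{z\to\partial\Omega}(v-u)\le0$. If
$\MA(v)\ge\MA(u)$ on the set $\{v>u\}$, then $v\le u$. This is the usual
inequality $\int_{\{u<v'\}}\MA(v')\le\int_{\{u<v'\}}\MA(u)$, applied to
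$v'=v+\epsilon(|z|^2-C)$ with $C$ large and $\epsilon\downarrow0$.

\item[(P2)] \emph{Continuity} \cite{BT76,BT82}. The operator $\MA$ is weakly
continuous along decreasing sequences and along locally uniformly convergent
sequences. By mollification, $\MA(v)=\det\Hc v$ whenever
$v\in W^{2,n}_{\rm loc}$.

\item[(P3)] \emph{Mixed inequality} \cite{Dinew}. Let $\MA(u)\ge g^n$ with
$g\ge0$ continuous. Then $(dd^cu)^k\wedge(dd^cq)^{n-k}\ge g^k$ for every
positive Hermitian form $q$ of determinant one. In particular,
$\tr(Q\Hc u)\ge ng$ in distributions for each Hermitian matrix $Q>0$ with
$\det Q=1$, and $\MA(u+a|z|^2)\ge(g+a)^n$ for each constant $a\ge0$.

\item[(P4)] \emph{The Dirichlet problem} $\MA(v)=f$. On a smooth bounded
strictly pseudoconvex domain, smooth boundary values and a smooth positive $f$
on the closure give a psh solution that is smooth up to the boundary
\cite{CKNS}. On a ball, continuous data with $f\ge0$ give a solution
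continuous on the closure \cite{BT76}. On $B_R$, zero boundary values and
$0\le f\in L^2$ give a continuous solution with
\begin{equation}\label{eq:L2}
 \sup|v|\le C_nR\,\|f\|_{L^2}^{1/n};
\end{equation}
see \cite{CP}, which builds on an estimate of Cheng and Yau.
\end{enumerate}

\subsection{The Hessian of a Green average}

The next lemma collects facts from \cite{HS,DHHLSZ}. We write
$\lambda_{\max}$ for the largest eigenvalue.

\begin{lemma}\label{lem:green}
Let $u$ be psh with $\MA(u)=g^n$, where $g\ge0$ is continuous and
$\Delta g\ge-K$. Where it is defined, $w=\G_tu$ is continuous, psh and in
$W^{2,p}_{\rm loc}$ for all finite $p$. It decreases to $u$ as $t\downarrow0$,
and almost everywhere
\begin{equation}\label{eq:green}
 \lambda_{\max}(\Hc w)\ge\frac{w-u}{t^2},\qquad
 (\det\Hc w)^{1/n}\ge g-Kt^2.
\end{equation}
\end{lemma}

\begin{proof}
The function $w$ is the convolution of $u$ with a nonnegative integrable
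kernel, so it is continuous and psh. The spherical means $\mathcal S_tu$
decrease to $u$ as $t\downarrow0$. Hence so does $w$, and
$w\le\mathcal S_tu$.

The distribution $\Delta\kappa$ is a multiple of the uniform probability
measure on $\partial B_1$ minus the Dirac mass at $0$. Testing against
$|\zeta|^2$ shows that the factor is $4n$. Therefore
\[
 \tr\Hc w=\tfrac14\Delta w=nt^{-2}(\mathcal S_tu-u)\ge nt^{-2}(w-u).
\]
This gives the first inequality. It also shows that $\Delta w$ is locally
bounded, so $w\in W^{2,p}_{\rm loc}$.

Averaging (P3) gives $\frac1n\tr(Q\Hc w)\ge\G_tg$. The infimum of the left
side over a countable dense set of $Q$ is $(\det\Hc w)^{1/n}$. Finally,
$\G_tg(z)\ge g(z)-Kt^2$ because $g+K|\cdot-z|^2/(4n)$ is subharmonic.
\end{proof}

\subsection{Pass to a concave uniformly elliptic equation}

For $0<\lambda\le1$, let $\A_\lambda$ be the set of Hermitian matrices with
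eigenvalues in $[\lambda,1/\lambda]$. Put
\[
 \F_\lambda(v)=\min\bigl\{\tfrac1n\tr(Q\Hc v):
 Q\in\A_{\lambda^2},\ \det Q=1\bigr\}.
\]
This is a concave, uniformly elliptic function of $D^2v$. By the
arithmetic--geometric mean inequality, it equals $(\det\Hc v)^{1/n}$ wherever
$\Hc v\in\A_\lambda$. A concave extension of the determinant is used for the
same purpose in \cite{WangR}.

We use the Evans--Krylov theorem \cite[Theorem~6.6]{CC} in the following form.
If $v$ is a viscosity solution of $\F_\lambda(v)=c$ on $B_r(x)$, and $P$ is a
quadratic polynomial with $\F_\lambda(P)=c$, then
\begin{equation}\label{eq:EK}
 \sum_{\ell=0}^2r^\ell\sup_{B_{r/2}(x)}|D^\ell(v-P)|
 +r^{2+\alpha}[D^2v]_{C^\alpha(B_{r/2}(x))}\le C\sup_{B_r(x)}|v-P|.
\end{equation}
Here $C$ and $\alpha\in(0,1)$ depend only on $n$ and $\lambda$.

\begin{lemma}\label{lem:bellman}
Let $u$ be psh with $\MA(u)=g^n$, where $g$ is continuous and lies between two
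positive constants. Suppose that $\G_tu-u\le Ct^2$ for all small $t$. Then $u$
is continuous, and for some $\lambda$ we have $\Hc u\in\A_\lambda$ almost
everywhere and $\F_\lambda(u)=g$ in the viscosity sense.
\end{lemma}

\begin{proof}
The function $u$ is a locally uniform limit of the continuous functions
$\G_tu$. Taylor's formula for test functions shows that $t^{-2}(\G_tu-u)$
tends in distributions to a positive dimensional multiple of $\Delta u$. So
$\Delta u$ is bounded, $u\in W^{2,p}_{\rm loc}$ for all finite $p$, and
$\det\Hc u=g^n$ almost everywhere by (P2). The trace bounds the eigenvalues
above, and the determinant then bounds them below. Thus $\Hc u\in\A_\lambda$
and $\F_\lambda(u)=g$ almost everywhere, for some $\lambda$. A $W^{2,p}$
solution with $p>2n$ is a viscosity solution \cite{CCKS}.
\end{proof}

\section{From a lower bound to an upper bound}\label{sec:height}

\begin{proposition}\label{prop:height}
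For each $F>0$ there is $T=T(n,F)\ge16$ such that every locally bounded psh
function on $B_T$ with
\[
 u\ge\rho,\qquad u(0)\le2,\qquad \MA(u)\le F^n
\]
satisfies $u<T$ on $\overline{B_1}$.
\end{proposition}

Let $T\ge16$ be arbitrary, and suppose that such a function has $u(p)\ge T$ at
a point $p$ with $|p|\le1$. We prove that
\begin{equation}\label{eq:two}
 c\log\frac{\sqrt T}{4}\le\int_{\{u<\sqrt T\}}u^{-n}\,dV\le C .
\end{equation}
Here and in the rest of this section, $c,C>0$ depend only on $n$ and $F$.
Since \eqref{eq:two} fails for large $T$, the proposition will follow.

\subsection{Bound the volume of the sublevel sets from below}

Let $4\le s\le\sqrt T$ and $E=\{u<s\}\subset B_{\sqrt s}$. Solve
$\MA(v)=F^n\mathbf 1_E$ on $B_{\sqrt s}$ with zero boundary values. Since
$v\le0$, the set $\{v+s>u\}$ lies in $E$, where $\MA(v)\ge\MA(u)$. Since
$u\ge\rho$, the boundary condition in (P1) holds, and so $v+s\le u$. At the
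origin, \eqref{eq:L2} gives
\[
 s/2\le s-u(0)\le-v(0)\le C\sqrt s\,|E|^{1/(2n)}.
\]
Thus $|\{u<s\}|\ge cs^n$. The first inequality in \eqref{eq:two} follows from
\[
 \int_{\{u<\sqrt T\}}u^{-n}\,dV\ge n\int_4^{\sqrt T}s^{-n-1}|\{u<s\}|\,ds .
\]

\subsection{Construct a psh function below \texorpdfstring{$\log u$}{log u}}

Let $\chi_\epsilon$ be a standard radial mollifier, with $\epsilon$ small, and
put
\[
 U=u*\chi_\epsilon+\epsilon\rho+c_\epsilon,\qquad \Omega=\{U<T\}.
\]
By Sard's theorem we can choose the constant $c_\epsilon\in(0,\epsilon)$ so
that $T$ is a regular value of $U$. The function $U$ is smooth and strictly
psh, and $U\ge u\ge\rho$. Hence $\Omega\Subset B_{\sqrt T}$ is a finite union
of smooth strictly pseudoconvex domains. By (P4) there is a psh function
$h\in C^\infty(\overline\Omega)$ with
\[
 \MA(h)=U^{-n}\MA(U)\quad\text{in }\Omega,\qquad
 h=0\quad\text{on }\partial\Omega .
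\]
We need two properties of $h$:
\begin{equation}\label{eq:h}
 h\le\log\frac UT,\qquad \int_\Omega\MA(h)\le C\log T .
\end{equation}
For the first, $\Hc(Te^h)\ge Te^h\Hc h$ gives
$\MA(Te^h)\ge(Te^h/U)^n\MA(U)$, so $Te^h\le U$ by (P1). For the second, the
mass is at most $\int_{\overline{B_{\sqrt T}}}\rho^{-n}\MA(U)$. By (P2), the
upper limit of this integral as $\epsilon\downarrow0$ is at most
$F^n\int_{B_{\sqrt T}}\rho^{-n}\,dV\le C\log T$. So \eqref{eq:h} holds for all
small $\epsilon$.

\subsection{Estimate a mixed energy}

Put $\sigma=1+|z-p|^2$ and $\psi=\log(\sigma/(3T))$. Since
$\sigma\le3\rho\le3U$, the smooth psh function $\psi$ satisfies
$-\log(3T)\le\psi\le0$ on $\overline\Omega$. Define
\[
 I_k=\int_\Omega(-h)^k(dd^ch)^{n-k}\wedge(dd^c\psi)^k,\qquad 0\le k\le n-1 .
\]
For $k\ge1$ let $S=(dd^ch)^{n-k}\wedge(dd^c\psi)^{k-1}$, a closed positive
form. Green's identity gives
\[
 I_k=\int_\Omega\psi\,dd^c(-h)^k\wedge S
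 -\int_{\partial\Omega}\psi\,d^c(-h)^k\wedge S .
\]
The boundary term vanishes for $k\ge2$. For $k=1$ it contributes
$\int_{\partial\Omega}\psi\,d^ch\wedge(dd^ch)^{n-1}\le0$, because
$d^ch\wedge(dd^ch)^{n-1}$ is a nonnegative measure on $\partial\Omega$. In the
first term we use $\psi\le0$ and $dd^c(-h)^k\ge-k(-h)^{k-1}dd^ch$. This yields
\[
 I_k\le k\log(3T)\,I_{k-1}.
\]
By \eqref{eq:h}, $I_{n-1}\le C(\log T)^n$. Set $\eta=(-h)^{n/2}$, which
belongs to $C^1(\overline\Omega)$. One more integration by parts gives
\begin{equation}\label{eq:energy}
 \int_\Omega d\eta\wedge d^c\eta\wedge(dd^c\psi)^{n-1}
 =\frac{n^2}{4(n-1)}\,I_{n-1}\le C(\log T)^n .
\end{equation}

\subsection{Use the circles around the high point}

Let $\Theta\eta(z)=\frac{d}{d\theta}\eta(p+e^{i\theta}(z-p))|_{\theta=0}$. At
a given point, choose unitary coordinates with $z-p=(r,0,\dots,0)$. Then
\[
 \Hc\psi=\operatorname{diag}(\sigma^{-2},\sigma^{-1},\dots,\sigma^{-1}),
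 \qquad
 |\Theta\eta|^2\le4r^2|\eta_{z_1}|^2\le4\sigma|\eta_{z_1}|^2 .
\]
Consequently
\begin{equation}\label{eq:angular}
 d\eta\wedge d^c\eta\wedge(dd^c\psi)^{n-1}
 \ge c\,\sigma^{1-n}|\eta_{z_1}|^2\,dV\ge c\,\sigma^{-n}|\Theta\eta|^2\,dV .
\end{equation}

No circle $\theta\mapsto p+e^{i\theta}\zeta$ lies entirely in $\Omega$.
Otherwise the disc it bounds would lie in $B_{\sqrt T}$, and the maximum
principle on that disc would give $u(p)\le U(p)<T$. Each such circle therefore
meets $\Omega$ in open arcs of angle at most $2\pi$, and $\eta$ vanishes at
their endpoints. On each arc, Wirtinger's inequality gives
$\int\eta^2\,d\theta\le4\int|\Theta\eta|^2\,d\theta$. The measure
$\sigma^{-n}dV$ is invariant under these rotations. Integrating over all
circles and using \eqref{eq:energy} and \eqref{eq:angular}, we obtain
\[
 \int_\Omega(-h)^n\sigma^{-n}\,dV
 \le4\int_\Omega|\Theta\eta|^2\sigma^{-n}\,dV\le C(\log T)^n .
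\]
On $\{U<\sqrt T\}$ we have $-h\ge\frac12\log T$ by \eqref{eq:h}, and
$\sigma\le3U$. The powers of $\log T$ cancel, leaving
\[
 \int_{\{U<\sqrt T\}}U^{-n}\,dV\le C .
\]
As $\epsilon\downarrow0$, $U$ tends pointwise to $u$. Fatou's lemma gives the
second inequality in \eqref{eq:two}, and Proposition \ref{prop:height} is
proved.\qed

\section{The interior averaging estimate}\label{sec:avg}

\subsection{Normalize the solution}

Assume \eqref{eq:hyp}, and replace $u$ by
\[
 \frac4\delta\,u-2\re\sum_iz_i^2+2 .
\]
This multiplies $f^{1/n}$, $K$ and $\G_tu-u$ by $4/\delta$. It therefore
suffices to prove Theorem \ref{thm:avg} when
\[
 u\ge2\rho,\qquad u(0)\le H,\qquad \MA(u)=g^n,\qquad
 0\le g\le F,\qquad \Delta g\ge-K
\]
on $B_L$, with new constants $H\ge2$, $F>0$ and $K$.

Take $T$ from Proposition \ref{prop:height}, and let $L\ge T\sqrt H$. For
$\sqrt H\le R\le L/T$, the proposition applies to $1+R^{-2}u(R\,\cdot)$ and
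gives $u\le TR^2$ on $\overline{B_R}$. Choosing $R=\max\{|z|,\sqrt H\}$, we
find that
\begin{equation}\label{eq:growth}
 2\rho\le u\le M\rho\quad\text{on }B_{L/T},\qquad M=TH .
\end{equation}

\subsection{Contract the error by comparison}

Let $A\ge0$ be Hermitian, $a>0$, and $D=\det(A+aI)^{1/n}$. Then
\begin{equation}\label{eq:matrix}
 D-(\det A)^{1/n}\ge\frac an
 \left(\frac{\lambda_{\max}(A)}{D}\right)^{1/(n-1)} .
\end{equation}
To see this, let $\mu$ be the smallest eigenvalue of $A+aI$. We have
$\det A\le D^n(1-a/\mu)$, so the left side is at least $aD/(n\mu)$. Now use
$\mu^{n-1}\lambda_{\max}(A)\le D^n$.

Fix $0<t\le1$, write $w=\G_tu$, and set
\[
 N_*=3M+K,\qquad \Lambda=(1+N_*)F\bigl(2n(F+1)\bigr)^{n-1},\qquad
 \gamma=1-\frac1{3M}.
\]

\begin{lemma}\label{lem:contract}
Let $R\ge2$ with $2R+1\le L/T$, and let $N>0$ with $Kt^2\le N\le N_*$. If
\begin{equation}\label{eq:step}
 w-u\le\Lambda t^2+N(u-\rho)
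\end{equation}
holds on $B_{2R}$, then it holds on $B_R$ with $\gamma N$ in place of $N$.
\end{lemma}

\begin{proof}
Fix $x\in B_R$ and put $q(z)=\frac13\rho(x)-\frac12|z-x|^2$. We have $q\le0$
on $\partial B_R(x)$ because $R\ge2$. We have $q\le\rho$ everywhere because
$|x|^2\le3|z|^2+\frac32|z-x|^2$. On $B_R(x)$ we compare $(1+N)u$ with the psh
function
\[
 \phi=w-\Lambda t^2+N(\rho+q),\qquad \Hc\phi=\Hc w+\tfrac N2I .
\]
Their difference is
\begin{equation}\label{eq:diff}
 \phi-(1+N)u=w-u-\Lambda t^2-N(u-\rho-q).
\end{equation}
By \eqref{eq:step} it is at most $Nq$, so the boundary condition in (P1)
holds.

Since $u-\rho-q\ge\rho-q\ge0$, we have $w-u>\Lambda t^2$ on the set where
\eqref{eq:diff} is positive. Almost everywhere on this set, Lemma
\ref{lem:green} shows that $A=\Hc w$ satisfies
\[
 \lambda_{\max}(A)\ge\Lambda,\qquad (\det A)^{1/n}\ge g-N .
\]
Let $D=(\det\Hc\phi)^{1/n}$. If $D<(1+N)g$ at such a point, then
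\eqref{eq:matrix} with $a=N/2$ gives
\[
 N(F+1)>D-(\det A)^{1/n}
 \ge\frac N{2n}\left(\frac{\Lambda}{(1+N_*)F}\right)^{1/(n-1)}=N(F+1),
\]
which is impossible. By (P2), $\MA(\phi)\ge\MA((1+N)u)$ on
$\{\phi>(1+N)u\}$. Hence $\phi\le(1+N)u$ by (P1). At the center $x$, this says
\[
 w-u\le\Lambda t^2+N\bigl(u-\rho-\tfrac13\rho\bigr)
 \le\Lambda t^2+\gamma N(u-\rho),
\]
where the last step uses $u-\rho\le M\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
Let $R_0=L/T-1$, and take $L$ so large that $R_0\ge\sqrt L\ge2$. For
$z\in B_{R_0}$, \eqref{eq:growth} gives
\[
 w(z)\le\sup_{B_1(z)}u\le3M\rho(z)\le3M(u-\rho)(z).
\]
Thus \eqref{eq:step} holds on $B_{R_0}$ with $N=3M$. By Lemma
\ref{lem:contract} and induction, it holds on the ball of radius $2^{-k}R_0$
with $N=\max\{Kt^2,3M\gamma^k\}$, as long as this radius is at least $2$.
Choose the largest $k$ with $2^{-k}R_0\ge\sqrt L$. Then
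$\gamma^k\le CL^{-\varepsilon}$ with $\varepsilon=\frac12\log_2(1/\gamma)$.
Together with \eqref{eq:growth} and $w\ge u$, this proves \eqref{eq:avg}.
\end{proof}

\section{From the averaging estimate to a real \texorpdfstring{$C^2$}{C2} bound}
\label{sec:c2}

\subsection{Freeze the density and iterate}

Savin's theorem \cite{Savin} concerns degenerate elliptic equations that are
solved by zero and are smooth and uniformly elliptic near zero. It says that a
viscosity solution that is small in $L^\infty(B_1)$ is small in
$C^{2,\alpha}(B_{1/2})$. We need the following case.

\begin{enumerate}
\item[(S)] For $0<\lambda\le\frac14$ there is $\bar e(n,\lambda)>0$ with this
property. Let $P$ be a quadratic polynomial with $\Hc P\in\A_{2\lambda}$, and
let $v\in C(\overline{B_r(x)})$ be psh with $\MA(v)=\MA(P)$ and
$|v-P|\le\bar er^2$. Then $v$ is $C^2$ on $B_{r/2}(x)$, and
$\Hc v\in\A_\lambda$ there.
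\end{enumerate}
Here Savin's theorem is applied to $v-P$ after rescaling, with the determinant
extended by zero outside the nonnegative matrices. By (P4) and (P1), $v$ is a
uniform limit of smooth solutions, so it is a viscosity solution.

The next lemma is the usual perturbation scheme for Dini data
\cite{Caf,Kov,XJW}. We run it for two equations at once. Write
$\mathcal D(r)=\omega(r)+\int_0^r\omega(s)\,ds/s$.

\begin{lemma}\label{lem:dini}
Let $u$ and $g>0$ be bounded and continuous on $B_3$, and let $g$ have Dini
modulus $\omega$.
\begin{enumerate}
\item[\rm(a)] If $\F_\lambda(u)=g$ in the viscosity sense, then
$u\in C^2(B_2)$.
\item[\rm(b)] For $0<\lambda\le\frac14$ there is $e_*(n,\lambda)>0$ with the
following property. Let $u$ be psh with $\MA(u)=g^n$, and let $r\le\frac12$
satisfy $\mathcal D(r)\le e_*$. Suppose that for each $x\in B_1$ there is a
quadratic polynomial $P$ with
\[
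 \Hc P\in\A_{4\lambda},\qquad \det\Hc P=g(x)^n,\qquad
 |u-P|\le e_*r^2\ \text{ on }B_r(x).
\]
Then $u\in C^2(B_1)$. Its norm and the modulus of continuity of $D^2u$ are
controlled by $n,\lambda,r,\omega$ and $\sup|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a center $x$, in $B_2$ for (a) and in $B_1$ for (b). Let $r_k=\tau^kr$,
with $\tau\le\frac14$ to be chosen. We construct quadratic polynomials $P_k$
and numbers $e_k$, the latter independent of $x$, such that
\begin{equation}\label{eq:ind}
 \F_\lambda(P_k)=g(x),\qquad |u-P_k|\le e_kr_k^2\quad\text{on }B_{r_k}(x).
\end{equation}
In (a), start with $r=\frac12$, $P_0=g(x)|z|^2$ and a large $e_0$. In (b),
start with $P_0=P$ and $e_0=e_*$, and assume inductively that
\begin{equation}\label{eq:proviso}
 e_k\le\bar e,\qquad \Hc P_k\in\A_{2\lambda}.
\end{equation}

On $B_{r_k}(x)$, let $v$ have boundary values $u$ and solve the equation for
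$u$ with $g$ replaced by the constant $g(x)$. It exists by
\cite[Chapter~9]{CC} in case (a) and by (P4) in case (b). Adding $a|z-x|^2$
with $a\ge0$ raises both $\F_\lambda$ and $\MA^{1/n}$ by at least $a$; for the
latter, see (P3). The comparison principle therefore gives
\[
 |v-P_k|\le e_kr_k^2,\qquad |u-v|\le\omega(r_k)r_k^2 .
\]
In both cases $\F_\lambda(v)=g(x)$ on $B_{r_k/2}(x)$; in (b) this follows from
(S). Let $P_{k+1}$ be the quadratic Taylor polynomial of $v$ at $x$, so that
$\F_\lambda(P_{k+1})=g(x)$. By \eqref{eq:EK},
\begin{equation}\label{eq:incr}
 |D^\ell(P_{k+1}-P_k)(x)|\le Ce_kr_k^{2-\ell}\qquad(\ell=0,1,2),
\end{equation}
and $|v-P_{k+1}|\le C\tau^\alpha e_kr_{k+1}^2$ on $B_{r_{k+1}}(x)$. Fix $\tau$
with $C\tau^\alpha\le\frac12$. Then \eqref{eq:ind} holds at the next step with
$e_{k+1}=\frac12e_k+\tau^{-2}\omega(r_k)$, and this recursion gives
\[
 \sum_ke_k\le C\bigl(e_0+\mathcal D(r)\bigr).
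\]
In (b), this bound and \eqref{eq:incr} preserve \eqref{eq:proviso} if $e_*$ is
small.

By \eqref{eq:incr}, $P_k$ converges to a polynomial $P_x$, and
$|u-P_x|\le Cr_k^2\sum_{i\ge k}e_i$ on $B_{r_k}(x)$. So
$|u-P_x|\le m(s)s^2$ on $B_s(x)$ for $s\le r$, where $m(s)\to0$ as $s\to0$ and
$m$ is independent of $x$. In particular $Du(x)=DP_x(x)$, and the coefficients
of $P_x$ are bounded in terms of the stated data. For two centers at distance
$d\le r/2$, we have $|P_x-P_y|\le Cm(2d)d^2$ on $B_d(x)$. Hence
\[
 |D^2P_x-D^2P_y|\le Cm(2d),\qquad |Du(y)-DP_x(y)|\le Cm(2d)\,d .
\]
Thus $D^2u(x)=D^2P_x$ exists and is continuous, with the required bounds.
\end{proof}

\subsection{Find the initial polynomials by compactness}

\begin{proof}[Proof of Theorem \ref{thm:c2}]
If the estimate fails, there are solutions $u_j$ on $B_{L_j}$, with
$L_j\to\infty$ and with the same data, such that either $u_j\notin C^2(B_1)$
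or $\|u_j\|_{C^2(B_1)}>j$. The roots $g_j=f_j^{1/n}$ have a common Dini
modulus, which we again call $\omega$. By Theorem \ref{thm:avg}, there are
positive numbers $\beta_j\to0$ such that, on $B_5$,
\begin{equation}\label{eq:seq}
 0\le u_j\le C,\qquad 0\le\G_tu_j-u_j\le Ct^2+\beta_j\qquad(0<t\le1).
\end{equation}
For fixed $t$, the functions $\G_tu_j$ are equicontinuous on $\overline{B_4}$.
By \eqref{eq:seq} and a diagonal argument, a subsequence of $u_j$ converges
uniformly on $B_4$ to a continuous psh function $u_\infty$. We may also assume
that $g_j\to g_\infty$ uniformly there. Then $\MA(u_\infty)=g_\infty^n$, and
$\G_tu_\infty-u_\infty\le Ct^2$ on $B_3$. Lemmas \ref{lem:bellman} and
\ref{lem:dini}(a) show that $u_\infty\in C^2(B_2)$, with
$\Hc u_\infty\in\A_{8\lambda}$ for some $\lambda\le\frac18$.

Take $e_*$ for this $\lambda$. Fix $r\le\frac12$ so small that
$\mathcal D(r)\le e_*$ and that, for every $x\in B_1$, the quadratic Taylor
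polynomial $P_x$ of $u_\infty$ is within $e_*r^2/2$ of $u_\infty$ on $B_r(x)$.
For large $j$, every continuous psh function $v$ on $B_3$ with
\begin{equation}\label{eq:near}
 \MA(v)=g_j^n,\qquad |v-u_j|\le2\beta_j
\end{equation}
satisfies the hypotheses of Lemma \ref{lem:dini}(b), with
$P=(g_j(x)/g_\infty(x))P_x$. These functions are therefore bounded in
$C^2(B_1)$ independently of $j$, and their Hessians are equicontinuous.

It remains to write $u_j$, which is not yet known to be continuous, as a limit
of such functions. We use the gluing argument of \cite[Section~5]{HS}. By
Lemma \ref{lem:green}, the continuous psh functions $w_t=\G_tu_j+Kt^2\rho$
satisfy $\MA(w_t)\ge g_j^n$ on $B_4$ and decrease to $u_j$ as $t\downarrow0$.
Let $v_t$ solve $\MA(v_t)=g_j^n$ on $B_3$ with boundary values $w_t$. By (P1)
and \eqref{eq:seq}, the functions $v_t$ decrease as $t\downarrow0$, and
\[
 u_j\le w_t\le v_t\le u_j+Ct^2+\beta_j .
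\]
In particular they satisfy \eqref{eq:near} for small $t$.

Extend $v_t$ by $w_t$ to $B_4$. The extension is psh because $v_t\ge w_t$ on
$B_3$. Its Monge--Amp\`ere measure is at least $g_j^n$ because $\partial B_3$
has zero volume. The decreasing limit $v$ thus satisfies
$\MA(v)\ge\MA(u_j)$, and it equals $u_j$ outside $B_3$. By (P1), $v\le u_j$,
so $v_t\downarrow u_j$. The Arzel\`a--Ascoli theorem now gives
$u_j\in C^2(B_1)$ with a bound independent of $j$. This contradiction proves
the estimate.

Finally, a $C^2$ solution of a smooth elliptic equation is smooth
\cite[Lemma~17.16]{GT}. This gives the last assertion.
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:liouville}

Let $u$ be as in Theorem \ref{thm:main}. Apply Theorem \ref{thm:avg} with
$f=1$, $K=0$ and $H=u(0)$, and let $L\to\infty$. This gives
\[
 0\le u\le C\rho,\qquad 0\le\G_tu-u\le Ct^2
 \qquad\text{on }\C^n,\quad 0<t\le1 .
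\]
By Lemma \ref{lem:bellman}, $u$ is a viscosity solution of $\F_\lambda(u)=1$
on $\C^n$ for some $\lambda$. Apply \eqref{eq:EK} on $B_R$, $R\ge1$, with
$P=|z|^2$:
\[
 [D^2u]_{C^\alpha(B_{R/2})}
 \le CR^{-2-\alpha}\sup_{B_R}\bigl|u-|z|^2\bigr|\le CR^{-\alpha}.
\]
Letting $R\to\infty$ shows that $D^2u$ is constant. Hence $u$ is a real
quadratic polynomial.\qed

\end{document}
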